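\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tD}{\widetilde{\mathsf{D}}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Lagrangian fillings of affine type from sinks and sources}
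\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of An, Bae and Lee: every seed of a
Legendrian link of affine type $\tD\tE$ comes from an embedded exact
Lagrangian filling, and different seeds give different fillings. We perform
disk surgeries only at sinks and sources, and we discard disks along the way.
The curves that remain always meet in the pattern of a forest, so no
obstruction to surgery can arise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
An exact Lagrangian filling of a Legendrian link $\lambda$ defines a toric chart
in the moduli space $\cM_1(\lambda)$ of microlocal rank one sheaves
\cite{STWZ,JT}. For the rainbow closure of a positive braid, this space has a
cluster structure \cite{SW,CW}, and one may ask whether every seed comes from a
filling.

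The geometric counterpart of a mutation is surgery on a Lagrangian disk attached
to the filling \cite{Yau,STW}, which appears in the $N$-graph calculus of
\cite{CZ} as Legendrian mutation. The difficulty is to iterate it. After a few
surgeries the boundaries of two disks may cross with both signs, and a surgery
on one of them then makes the boundary of the other immersed.

An, Bae and Lee \cite{ABLf} and Hughes \cite{Hug} overcame this difficulty in
finite type. In \cite{ABL}, An, Bae and Lee treated the affine types
$\tD\tE$; see also \cite{ABLm}. They compute the Coxeter mutation on explicit
$N$-graphs, one family at a time. They then use the model of Reading--Stella
\cite{RSt} and a case analysis of subgraphs to reduce to their finite type
theorem.

Later, Casals and Gao \cite{CG} realized all seeds for all positive braids; see
\cite{Cas} for a recent exposition. They attach a quiver with potential to a
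configuration of curves, prove that it is rigid and compatible with planar moves
and surgeries, and deduce that unwanted crossings can always be removed.

\subsection{The results}
Let $\lambda(\tD_n)$, $n\ge4$, and $\lambda(a,b,c)$ be the rainbow closures of
\begin{equation}\label{eq:braids}
\sigma_3\sigma_2^2\sigma_3\,\sigma_2^{n-4}\,\sigma_1\sigma_2^2\sigma_1
\qquad\text{and}\qquad
\sigma_1\sigma_2^{a}\sigma_1^{b-1}\sigma_2^{c}.
\end{equation}
The links \emph{of type $\tD\tE$} are $\lambda(\tD_n)$ and the three links
$\lambda(3,3,3)$, $\lambda(2,4,4)$, $\lambda(2,3,6)$, of types $\tE_6$, $\tE_7$,
$\tE_8$. We reprove the main theorem of \cite{ABL} in the following form.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $\lambda$ be a Legendrian link of type $\tD\tE$. Every seed of $\lambda$ is
the seed of an embedded exact Lagrangian filling, and fillings with inequivalent
seeds are not Hamiltonian isotopic. In particular, $\lambda$ has at least as
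many distinct fillings as seeds.
\end{theorem}

The theorem asks for one mutation sequence leading to each seed, and a disk is
needed only as long as we still intend to mutate at its vertex. So we keep a
shrinking set $A$ of \emph{active} vertices and prove two things.
\begin{enumerate}
\item Every seed can be reached by mutating at sinks and sources of the quiver
on $A$ and removing vertices from $A$ (Proposition~\ref{prop:reach}). The proof
is a count of roots.
\item At a sink or a source, the Hamiltonian flow that defines the surgery
carries all the other disks with it (Lemma~\ref{lem:carry}). Their boundaries
therefore cross exactly as they did before.
\end{enumerate}
No crossing is ever created between active curves, so we need neither potentials
nor a procedure for removing crossings. The argument is the same for all types.
It uses no $N$-graph computation and does not rely on the finite type theorem.

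Apart from textbook facts on root systems, we quote general properties of
$c$-vectors (Theorem~\ref{thm:c}), the normal form near one disk
(Section~\ref{sec:surgery}), the chart of a filling and its change under
\emph{one} surgery (Theorem~\ref{thm:chart}), and the standard initial filling
(Proposition~\ref{prop:initial}). None of these concerns the iteration of
surgeries.

The plan of mutating at sinks and sources and then setting a vertex aside is
that of \cite{ABL}; here it is repeated until no vertex is left. Our rule for
choosing the moves is Reading's recursion for sortable elements \cite{Rea}.
Proposition~\ref{prop:reach} is in essence a form of the theorem of Reading and
Speyer on doubled Cambrian fans \cite{RSp}, and Lemma~\ref{lem:carry} is the
easiest case of the skeletal surgery of Shende, Treumann and Williams
\cite{STW}. We prove both directly. Our contribution is the observation that
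these two statements suffice. We do not reprove the additional results of
\cite{ABL} on $N$-graph presentations, Legendrian loops and folding.

\subsection{Organization of the paper}
Section~\ref{sec:cluster} contains the combinatorics, and
Section~\ref{sec:fillings} the symplectic geometry. They are combined in
Section~\ref{sec:DE} to prove Theorem~\ref{thm:intro}.

\section{Cluster algebras}\label{sec:cluster}

\subsection{Basics on seeds}
Fix a finite set $I$ and a field $\F$ of rational functions over $\C$ in $|I|$
variables. Write $[b]_+=\max(b,0)$. A \emph{seed} $\Sigma=(\bfy,B)$ consists of
free generators $\bfy=(y_i)_{i\in I}$ of $\F$ and a skew-symmetric integer
matrix $B=(b_{ij})$. Its quiver $\cQ$ has $[b_{ij}]_+$ arrows from $i$ to $j$.
The \emph{mutation} $\mu_k$ inverts $y_k$, negates the $k$th row and column of
$B$, and for $i,j\neq k$ sets
\begin{equation}\label{eq:mutation}
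y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}},\qquad
b_{ij}'=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\end{equation}
Iterated mutation gives a \emph{pattern} of seeds $\Sigma_t=(\bfy_t,B_t)$,
indexed by the vertices $t$ of the $|I|$-regular tree. The seeds
$(\bfy_t^{-1},-B_t)$ also form a pattern, called the \emph{opposite} one. Two
seeds are \emph{equivalent}, written $\Sigma_s\sim\Sigma_t$, if they differ by a
permutation of $I$.

These are $\mathcal X$-seeds, the kind defined by fillings. The seeds of the
corresponding cluster algebra at $s$ and $t$ are equivalent exactly when
$\Sigma_s\sim\Sigma_t$ \cite[\S5]{Nak}, so it does not matter which kind is
counted.

\begin{theorem}\label{thm:c}
In any pattern there are integer matrices $C_{s,t}$ with the following
properties.
\begin{enumerate}
\item \textup{(\cite[Propositions~3.13 and~5.6]{FZ}, \cite[Theorem~1.7]{DWZ})}
Let $c_j$ be the $j$th column of $C_{s,t}$. Then $y_{j;t}$ is the monomial
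$\bfy_s^{c_j}$ times a ratio of polynomials in $\bfy_s$ with constant term $1$.
The entries of $c_j$ are all $\ge0$ or all $\le0$.
\item \textup{(\cite[Theorem~1.2]{NZ})} The matrices of the opposite pattern are
$C^{\op}_{s,t}=C_{t,s}^{-1}$.
\item \textup{(\cite[\S5]{Nak})} If $C_{s,t}$ is a permutation matrix, then
$\Sigma_s\sim\Sigma_t$.
\end{enumerate}
\end{theorem}

Choose a seed and real numbers $v_i$, $i\in I$, linearly independent over $\Q$.
Give $y_i$ the weight $v_i$, and assign to a polynomial in $\bfy$ the least
weight of its monomials. This defines a valuation $v$ on $\F$, and we call such
valuations \emph{generic}. Since $v(1+y_k)=\min(0,v_k)$, the values of $v$ on
the mutated seed are
\begin{equation}\label{eq:trop}
v_k'=-v_k,\qquad
v_j'=\begin{cases}
v_j+[b_{kj}]_+v_k&\text{if }v_k>0,\\
v_j+[b_{jk}]_+v_k&\text{if }v_k<0
\end{cases}\qquad(j\neq k).
\end{equation}
Hence the entries of the row vector $v(\bfy_t)$ are linearly independent over
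$\Q$ for every $t$. In particular, they are never zero.

\begin{lemma}\label{lem:same}
Each of the following conditions implies $\Sigma_s\sim\Sigma_t$.
\begin{enumerate}
\item Some generic valuation is positive on all entries of $\bfy_s$ and of
$\bfy_t$.
\item No row of $B_t$ is zero, and each $y_{i;s}$ is a constant times a Laurent
monomial in $\bfy_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be the valuation. Theorem~\ref{thm:c}(1) gives
$v(\bfy_t)=v(\bfy_s)C_{s,t}$, and so every column of $C_{s,t}$ is nonnegative.
The same holds with $s$ and $t$ exchanged, and $C_{s,t}C_{t,s}=1$ by linear
independence. Mutually inverse matrices with nonnegative integer entries are
permutation matrices, so Theorem~\ref{thm:c}(3) applies.

(2) Take a generic valuation $v$ that is negative on $\bfy_s$. For every $r$,
Theorem~\ref{thm:c}(1) for the opposite pattern gives
$v(\bfy_r)=v(\bfy_s)C^{\op}_{s,r}$. By Theorem~\ref{thm:c}(2), this says
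\begin{equation}\label{eq:back}
v(\bfy_s)=v(\bfy_r)\,C_{r,s}.
\end{equation}
Fix $k\in I$ and let $\Sigma_r=\mu_k\Sigma_t$. Substituting
\eqref{eq:mutation} into the given monomials yields
\[
y_{i;s}=\mathrm{const}\cdot\bfy_r^{c_i}\,(1+y_{k;r})^{d_i},
\]
where $c_i$ must be the $i$th column of $C_{r,s}$. The vector $(d_i)$ is nonzero,
because it is the $k$th row of $B_t$ times the invertible matrix of exponents of
the monomials. Comparing with \eqref{eq:back}, we find $v(1+y_{k;r})=0$, so
$v(y_{k;t})=-v(y_{k;r})<0$. Thus $v$ is negative on $\bfy_t$ as well, and (1)
applies to the opposite pattern.
\end{proof}

\subsection{Combinatorics of sinks and sources}

\begin{definition}
A \emph{stage} is a pair $(\Sigma,A)$ of a seed and a set $A\subset I$ of
\emph{active} vertices. A \emph{move} is one of the following operations:
\begin{itemize}
\item mutate $\Sigma$ at a sink or a source of the full subquiver $\cQ|_A$;
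\item \emph{drop} a vertex from $A$, leaving $\Sigma$ unchanged.
\end{itemize}
An isolated vertex counts as both a sink and a source.
\end{definition}

A dropped vertex stays in the seed, and its variable and arrows continue to
change by \eqref{eq:mutation}. On $\cQ|_A$, a move of the first kind only
reverses the arrows at one vertex.

\begin{example}
Start from $1\to2\to3$ and drop $3$. Then $2$ is a sink of $\cQ|_A$. Mutating
there turns $\cQ$ into an oriented triangle, while $\cQ|_A$ becomes
$1\leftarrow2$.
\end{example}

Let $\Delta$ be a Dynkin diagram of type $\tD$ or $\tE$ on the vertex set $I$.
Denote by $\alpha_i\in\Z^I$ its simple roots, by $s_i$ its simple reflections
and by $\delta$ its null root. Let $R_A\subset\Z^A$ be the set of positive real
roots supported in $A$. We use the following facts
\cite[Lemma~3.7, Proposition~6.3]{Kac}. For $k\in A$, the reflection $s_k$
permutes $R_A\setminus\{\alpha_k\}$. The set $R_I$ is a finite union of
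progressions $\beta+\Z_{\ge0}\delta$. As $\delta$ has full support, $R_A$ is
finite for $A\ne I$.

\begin{proposition}\label{prop:reach}
Suppose that the quiver of $\Sigma_0$ is an orientation of $\Delta$. Then every
seed in the pattern of $\Sigma_0$ is equivalent to one that is reached from
$(\Sigma_0,I)$ by moves.
\end{proposition}

\begin{proof}
Take a generic valuation $v$ that is positive on the given seed. At any stage,
put $v_i=v(y_i)$, and call the vertex $i$ positive or negative according to the
sign of $v_i$. By Lemma~\ref{lem:same}(1), it suffices to make all vertices
positive.

The quiver $\cQ|_A$ is always an orientation of the forest $\Delta|_A$. Sinks
and sources will refer to this quiver, and they exist whenever
$A\neq\varnothing$. Define linear forms on $\Z^A$ by
\[
\ell(\alpha_i)=v_i,\qquad b_f(\alpha_i)=b_{if}\quad(f\notin A),
\]
and let $N=\{\beta\in R_A:\ell(\beta)<0\}$. By \eqref{eq:trop},
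\begin{equation}\label{eq:reflect}
\text{mutation at a negative sink or a positive source $k$ replaces $\ell$ by
$\ell\circ s_k$.}
\end{equation}
Call a stage \emph{good} if $N$ is finite and if, for every $f\notin A$, we have
$v_f>0$ and $b_f\ge0$ on $N$.

\smallskip\noindent
\emph{Step 1: we can reach a good stage.} By genericity, $\ell(\delta)\ne0$ at
the initial stage. If $\ell(\delta)>0$, then $N$ is finite and this stage is
good. If $\ell(\delta)<0$, then $P=R_I\setminus N$ is finite, and we mutate
repeatedly at sources. By \eqref{eq:reflect}, mutation at a positive source $k$
replaces $P$ by the smaller set $s_k(P\setminus\{\alpha_k\})$. So at some point
we mutate at a negative source, which becomes a positive sink. Dropping it gives
a good stage.

\smallskip\noindent
\emph{Step 2: from a good stage with $A\ne\varnothing$, one move leads to a good
stage with smaller $|A|+|N|$.} Let $k$ be a sink. If $k$ is positive, drop it.
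The new $N$ is a subset of the old one, and $b_k\ge0$ on it because $k$ was a
sink.

If $k$ is negative, mutate at $k$. By \eqref{eq:reflect}, $N$ is replaced by
$N'=s_k(N\setminus\{\alpha_k\})$. Let $f\notin A$. Since $\alpha_k\in N$, we have
$b_{kf}\ge0$. Hence \eqref{eq:trop} and \eqref{eq:mutation} give
\[
v_f'=v_f,\qquad b'_{kf}=-b_{kf},\qquad
b'_{jf}=b_{jf}+b_{jk}b_{kf}\quad(j\in A\setminus\{k\}).
\]
The last two equations say that $b_f'=b_f\circ s_k$, so $b_f'\ge0$ on $N'$.

\smallskip
Repeating Step 2, we arrive at a good stage with $A=\varnothing$. There all
vertices are positive.
\end{proof}

\section{Lagrangian fillings and seeds}\label{sec:fillings}

From now on, a \emph{filling} is an oriented embedded exact Lagrangian filling
in $(\R^4,\omega)$ with zero Maslov class. Hamiltonian isotopies are compactly
supported.

\subsection{Disk surgery}\label{sec:surgery}
An \emph{attaching disk} of a filling $L$ is an embedded closed Lagrangian disk
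$D$ that meets $L$ cleanly, and exactly along $\partial D$. If $\nu$ points into
$D$, the covector $\omega(\nu,\cdot)|_{TL}$ coorients $\partial D$ in $L$. The
orientation of $L$ identifies coorientations of curves with orientations, so we
obtain a class $[\partial D]\in H_1(L)$.

On $\{z_1\neq0\}\subset\C^2$ we use the coordinates
\[
m=\tfrac12(|z_1|^2-|z_2|^2),\qquad \theta=\arg z_1,\qquad w=e^{i\theta}z_2,
\]
in which the standard Liouville form is
$\eta=m\,d\theta+\frac12\im(\bar w\,dw)$. They identify $\{m\ge0\}\subset\C^2$
with the product $[0,\infty)\times S^1\times\C$, except that the circle
$Z=\{m=0,\ w=0\}$ is collapsed to the origin.

The germ of $(L,D)$ along $D$ is unique up to symplectomorphism
\cite[\S2.2]{Yau}; see also \cite[\S4]{PT}. So there is a Darboux chart around
$D$ in which
\[
L=\{m=0,\ \re w=1\},\qquad
D=\{m=0,\ w\in[0,1]\}=\{(z,\bar z):|z|\le1\}.
\]
The swap $z_1\leftrightarrow z_2$ preserves this model and changes the sign of
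$m$.

Fix a small $\epsilon>0$. Let $V\subset\C$ be the $2\epsilon$-neighborhood of
$[0,1]$, and let $U=\{0\le m<\epsilon,\ w\in V\}$. Put $h(w)=\rho(w)\im w$, where
$\rho$ is compactly supported in $V$ and constant near $[-\epsilon,1]$. The
Hamiltonian flow of $h$ preserves the real axis. We choose the constant so that,
near $w=1$, the time-one map $\phi$ is the translation taking $1$ to $-\epsilon$.
Then the curve $\phi(\{\re w=1\})$ meets the real axis only at $-\epsilon$.

Let $\chi$ be compactly supported in $[0,\epsilon)$ and equal to $1$ near $0$.
Let $\Phi$ be the time-one map of the Hamiltonian $\chi(m)h(w)$ on
$[0,\epsilon)\times S^1\times V$. It preserves $m$, and
$\Phi(0,\theta,w)=(0,\theta,\phi(w))$. In particular $\Phi(L\cap U)$ misses $Z$.
We extend $\Phi$ by the identity outside $U$ and put
\[
L'=\Phi(L),\qquad
D'=\{m=0,\ w\in[-\epsilon,0]\}=\{(z,-\bar z):|z|\le\epsilon\}.
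\]
This is the \emph{disk surgery} of \cite{Yau}, written in the model of the conic
fibration $z_1z_2$ as in \cite{PT}. Note that $\Phi$ is not an ambient
symplectomorphism, since it acts on only one side of $\{m=0\}$.

The surface $L'$ is an embedded Lagrangian, which we orient by $\Phi$. It is
exact: on $L\cap U$ the form $\Phi^*\eta-\eta$ has a compactly supported
primitive, and near $D$ the ambient Liouville form differs from $\eta$ by an
exact form. Disk surgery also preserves the Maslov class \cite[\S2]{Yau}, so $L'$
is a filling of the same link. The disk $D'$ is an attaching disk of $L'$. In the
$w$-plane, $D$ leaves $L$ to the left and $D'$ leaves $L'$ to the right, so
$\partial D'$ is $\Phi(\partial D)$ with the opposite orientation.

\subsection{Seeds from fillings and their mutations}
Let $\gamma=(\gamma_i)_{i\in I}$ be a basis of $H_1(L)$ with
$\gamma_k=[\partial D]$. Let $e_j$ be the algebraic number of crossings of
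$\gamma_j$ with $\partial D$, where a crossing counts as $+1$ if the
coorientation of $\gamma_j$ is positive on $\partial_\theta$. The
\emph{mutated basis} of $H_1(L')$ is
\begin{equation}\label{eq:basis}
\gamma_k'=-\Phi_*\gamma_k=[\partial D'],\qquad
\gamma_j'=\Phi_*\bigl(\gamma_j+[-e_j]_+\gamma_k\bigr)\quad(j\ne k).
\end{equation}
This is the usual rule \cite{STW}: a curve is twisted around $\partial D$ at the
crossings of one sign and left alone at the others. It is invariant under the
swap. Indeed, on $\{m=0\}$ the swap replaces $\theta$ by $\arg w-\theta$. So it
replaces $e_j$ by $-e_j$ and, as $\phi$ pushes the line across $w=0$, it replaces
$\Phi_*\gamma_j$ by $\Phi_*(\gamma_j-e_j\gamma_k)$.

For any basis $\gamma$ of $H_1(L)$, let $y_i$ be the monodromy along $\gamma_i$
of a rank one local system on $L$, and let $b_{ij}$ be the intersection number of
$\gamma_i$ and $\gamma_j$. Both are taken with the usual sign conventions
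\cite{STW,CW}. We write $\Psi(L,\gamma)=(\bfy,B)$ and call it the \emph{seed} of
$(L,\gamma)$.

\begin{theorem}\label{thm:chart}
Let $L$ be a filling of $\lambda$.
\begin{enumerate}
\item \textup{(\cite{JT}, \cite[\S2]{STWZ})} The rank one local systems on $L$
form an open toric chart $T_L\subset\cM_1(\lambda)$. The subset $T_L$ is
invariant under Hamiltonian isotopy of $L$.
\item \textup{(\cite[Theorem~1.9]{STW}; see also \cite[\S7.2]{CZ},
\cite[\S4]{CW})} Let $(L',\gamma')$ be obtained from $(L,\gamma)$ by surgery on
an attaching disk of class $\gamma_k$. Then $T_L\cap T_{L'}$ is nonempty, and on
it $\Psi(L',\gamma')=\mu_k\Psi(L,\gamma)$.
\end{enumerate}
\end{theorem}

Part (2) is the wall-crossing formula, on which \cite{ABL} and \cite{CG} rely as
well. It is local near the surgery disk, and the classes $\gamma_j$ with $j\ne k$
need not bound disks.

\subsection{Surgery at a sink or a source}

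\begin{lemma}\label{lem:carry}
Let $D_i$, $i\in A$, be attaching disks of $L$ with disjoint interiors and with
$[\partial D_i]=\gamma_i$. Fix $k\in A$, and suppose that the other boundaries
cross $\partial D_k$ transversely, all crossings having the same sign. Then the
surgery on $D_k$ can be performed so that $D_k'$ and the disks $D_j'=\Phi(D_j)$,
$j\in A\setminus\{k\}$, are attaching disks of $L'$ with disjoint interiors and
with $[\partial D_i']=\gamma_i'$ for all $i\in A$.
\end{lemma}

\begin{proof}
For $j\ne k$, the disk $D_j$ meets $D_k$ only at the crossings of their
boundaries. Let $\nu$ point into $D_j$ at such a crossing. Then
\[
dm(\nu)=\omega(\nu,\partial_\theta)
\]
is the coorientation of $\partial D_j$ evaluated on the tangent vector
$\partial_\theta$ of $\partial D_k$. By hypothesis these numbers are nonzero and
all have the same sign. After a swap, if necessary, they are positive. Since $m$
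vanishes along $\partial D_j\subset L$, we can shrink the chart so that the
interior of each $D_j$ meets it only in $\{m>0\}$. We perform the surgery in this
chart.

Within the chart, $K=L\cup\bigcup_{j\ne k}D_j$ now lies in $\{m\ge0\}$, the side
on which $\Phi$ acts, and neither $K$ nor $\Phi(K)$ meets $Z$. Hence $\Phi$ is
injective on $K$, smooth on each of its pieces, and has symplectic differential
there. It therefore takes the $D_j$ to attaching disks of $L'$ with disjoint
interiors, and it preserves the coorientations of their boundaries. These
interiors miss $D_k'\subset\{m=0\}$, because $\Phi$ preserves $m$. Finally
$e_j\ge0$, so \eqref{eq:basis} gives
$\gamma_j'=\Phi_*\gamma_j=[\partial D_j']$.
\end{proof}

\section{Legendrian links and fillings of
\texorpdfstring{type $\tD\tE$}{affine type DE}}\label{sec:DE}

\subsection{Legendrian links of \texorpdfstring{type $\tD\tE$}{affine type DE}}
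A \emph{brick} of a positive braid word is a pair of consecutive occurrences of
the same generator. Two bricks are \emph{adjacent} if they share a letter, or if
they belong to generators $\sigma_p$ and $\sigma_{p+1}$ and their letters
alternate. This defines the \emph{brick graph} $\Delta$ on the set $I$ of bricks.

We start from the standard filling, the conjugate Lagrangian of the plabic fence
of the word \cite{STWZ}. For its disks and its seed see
\cite[Theorem~1.1 and Corollary~1.2]{CW}. The configuration of boundary curves is
also described in \cite[\S\S3--4]{CG}.

\begin{proposition}[\cite{STWZ,CW}]\label{prop:initial}
Let $\lambda$ be the rainbow closure of a positive braid word in which every
generator occurs. It has a filling $L_0$ with attaching disks $D_i$, $i\in I$,
whose classes $\gamma_i=[\partial D_i]$ form a basis of $H_1(L_0)$, such that
\begin{itemize}
\item[$(*)$] the disks have disjoint interiors, and two boundaries cross once,
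transversely, if their indices are adjacent in $\Delta$, and are disjoint
otherwise.
\end{itemize}
The seed $\Sigma_0=\Psi(L_0,\gamma)$ is an initial seed of the cluster structure
on $\cM_1(\lambda)$.
\end{proposition}

The \emph{seeds of $\lambda$} are the seeds in the pattern of $\Sigma_0$. By
$(*)$, the quiver of $\Sigma_0$ is an orientation of $\Delta$.

In the first word of \eqref{eq:braids}, the $\sigma_2$-bricks form a path with
$n-1$ vertices. The only $\sigma_3$-brick is adjacent to its second vertex, and
the only $\sigma_1$-brick to its second to last vertex. So $\Delta$ is of type
$\tD_n$. In the second word, the $\sigma_2$-bricks form a path with $a+c-1$
vertices, and the $\sigma_1$-bricks form a path with $b-1$ vertices, joined at
one end to the $a$th vertex of the first path. So $\Delta$ is a tripod with legs
of lengths $a-1$, $b-1$, $c-1$. For our three triples it is of type $\tE_6$,
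$\tE_7$, $\tE_8$.

\subsection{Lagrangian fillings for all seeds}

\begin{theorem}\label{thm:main}
Let $\lambda$ be a Legendrian link of type $\tD\tE$. Every seed of $\lambda$
equals $\Psi(L,\gamma)$ for some filling $L$ and some basis $\gamma$ of $H_1(L)$.
Fillings that realize inequivalent seeds of $\lambda$ are not Hamiltonian
isotopic.
\end{theorem}

We first lift the moves of Section~\ref{sec:cluster} to fillings.

\begin{proposition}\label{prop:lift}
Let $(\Sigma,A)$ be reached from $(\Sigma_0,I)$ by moves. Then
$\Sigma=\Psi(L,\gamma)$ for a filling $L$ that has attaching disks $D_i$,
$i\in A$, satisfying $[\partial D_i]=\gamma_i$ and $(*)$.
\end{proposition}

\begin{proof}
We use induction on the number of moves, starting from
Proposition~\ref{prop:initial}. When a vertex is dropped, we forget its disk.
Suppose that we mutate at a sink or a source $k$ of $\cQ|_A$. By $(*)$, each
other boundary $\partial D_j$ crosses $\partial D_k$ at most once, so the sign of
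the crossing is $b_{jk}$. These signs all agree, and Lemma~\ref{lem:carry} gives
a filling $L'$ with disks $D_i'$ of classes $\gamma_i'$. The new boundaries are
the images of the old ones under the diffeomorphism $\Phi\colon L\to L'$, so
$(*)$ still holds. By Theorem~\ref{thm:chart}(2),
$\Psi(L',\gamma')=\mu_k\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Propositions~\ref{prop:reach}
and~\ref{prop:lift}, after relabeling the basis.

Suppose that Hamiltonian isotopic fillings realize $\Sigma_s$ and $\Sigma_t$. By
Theorem~\ref{thm:chart}(1), $\bfy_s$ and $\bfy_t$ are coordinates on the same
torus. So each $y_{i;s}$ is a unit of $\C[\bfy_t^{\pm1}]$, that is, a constant
times a Laurent monomial. Mutation preserves the connectedness of a quiver, so no
row of $B_t$ is zero. Lemma~\ref{lem:same}(2) now gives $\Sigma_s\sim\Sigma_t$.
\end{proof}

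\begin{remark}
The braid word entered only through its brick graph. The same proof applies when
this graph is of finite type $\mathsf{ADE}$, the case treated in
\cite{ABLf,Hug}. Then $R_I$ is finite, and Step~1 in the proof of
Proposition~\ref{prop:reach} is not needed.
\end{remark}

\end{document}
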